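\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\begin{document}

\title{\bf Exact spectral weights of a spin ladder without magnons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dynamical spin susceptibility of the spontaneously dimerized spin-1/2
ladder is calculated directly on the lattice, at four-spin coupling $V=-4J$.
There is no magnon branch at any energy. The two-kink continuum is found in
closed form throughout the Brillouin zone, with its absolute intensity. The
same formula describes the biquadratic spin-1 chain. Near $q=\pi$ the intensity
vanishes at the threshold as a square root, whereas the theory of free Majorana
fermions predicts a divergence. At weak coupling the divergence is also
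removed, by the marginal interaction between the fermions.
\end{abstract}

\sloppy

A neutron scattered by a gapped antiferromagnetic chain usually creates a single
triplet magnon. This is so for the Haldane phase \cite{Haldane} and for the
ordinary two-leg ladder \cite{SNT}. Nersesyan and Tsvelik \cite{NT} found a
different behavior in the ladder with a four-spin interaction,
\begin{align}
H={}&J\sum_{j=1,2}\sum_n{\bf S}_j(n)\cdot{\bf S}_j(n+1)
+J_\perp\sum_n{\bf S}_1(n)\cdot{\bf S}_2(n)\nonumber\\
&+V\sum_n[{\bf S}_1(n)\cdot{\bf S}_1(n+1)]\,[{\bf S}_2(n)\cdot{\bf S}_2(n+1)].
\label{model}
\end{align}
For $|V|,|J_\perp|\ll J$ they reduced (\ref{model}) to a triplet and a singlet of
free Majorana fermions with masses $m_t$ and $m_s$. When $V$ dominates, the
ladder dimerizes and these fermions are kinks, which can be created only in
pairs. Close to $q=\pi$ and to the threshold their result is
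\begin{equation}
\chi''(q,\omega)\propto(s^2-M^2)^{-1/2},\qquad s^2=\omega^2-v^2(q-\pi)^2>M^2,
\label{NT}
\end{equation}
with $M=2m_t$ or $m_t+m_s$ according to the transverse wave vector.

Much has since been learned about the ground state and the spectrum. Kolezhuk
and Mikeska \cite{KM} constructed ladders with exact dimerized ground states and
treated their excitations variationally. For a related frustrated ladder, Allen,
Essler and Nersesyan \cite{AEN} obtained the exact continuum structure factor
near $q=0$, where it has a square-root edge; near $q=\pi$ their results are
qualitative. Martins and Nienhuis \cite{MN} observed that at $V=-4J$, $J_\perp=0$
the model (\ref{model}) is a Temperley-Lieb chain. Like the biquadratic spin-1
chain \cite{BB,Affleck}, it then has the energy levels of a massive XXZ chain
(see \cite{recent} for recent studies of such models). Dimerization of these
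chains has been proved rigorously \cite{AN,ADW}. However, the spin operator does
not belong to the Temperley-Lieb algebra. The equivalence of spectra therefore
does not give the intensities, and the known XXZ structure factors \cite{XXZ}
cannot be carried over. To our knowledge the exact spectral weights of the
dimerized ladder have remained unknown.

In this letter we calculate them. We prove that the spin correlation function of
the ladder equals that of a {\it nonlocal} operator of the XXZ chain, and then
find the form factors of this operator. The first step is an algebraic identity
valid for finite chains. The second uses the standard vertex operator description
of the infinite XXZ chain \cite{JM}, including completeness of its multi-kink
states, which we take as input. At the end we treat a small rung exchange and
return to the weak-coupling regime of Eq.~(\ref{NT}).

Let $P_j(n)=\frac14-{\bf S}_j(n)\cdot{\bf S}_j(n+1)$. Up to a constant, the $J$
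and $V$ terms of (\ref{model}) are $-(J+V/4)(P_1+P_2)+VP_1P_2$. At $V=-4J$,
$J_\perp=0$ we thus have
\begin{equation}
H=-J\sum_nU_n,\qquad U_n^2=NU_n,\qquad U_nU_{n\pm1}U_n=U_n,
\label{TL}
\end{equation}
with $U_n=4P_1(n)P_2(n)$ and $N=4$. At $V=-4J$, $J_\perp\to-\infty$ only rung
triplets survive, and we get (\ref{TL}) again, now with spin-1 operators,
$U_n=({\bf S}_n\cdot{\bf S}_{n+1})^2-1$ and $N=3$. We keep $N>2$ general and study
\begin{equation}
S(q,\omega)=\sum_n\int dt\,e^{i\omega t-iqn}\la O(n,t)O(0,0)\ra
=2\chi''(q,\omega)\qquad(\omega>0),
\end{equation}
averaged over the two dimerized vacua. Here $O=S_1^z$ for the ladder and $O=S^z$
for the spin-1 chain, so that $c=\tr O^2/N$ equals $1/4$ and $2/3$, respectively.
At $J_\perp=0$ the spins of the two legs can be rotated independently, and both
combinations $S_1^z\pm S_2^z$ have the structure factor $2S$.

Put $N=2\cosh\lambda$ and $x=e^{-\lambda}<1$. Let $k$, $k'$ and $K$ be the
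elliptic modulus, its complement and the quarter period for the nome $x$. The
kink energy is \cite{BB,JM}
\begin{equation}
\varepsilon(p)=\sqrt{m^2+v^2\sin^2p},\qquad m=Ik',\quad v=Ik,\quad
I=\frac{2K}{\pi}J\sinh\lambda .
\label{disp}
\end{equation}
For the ladder $x=2-\sqrt3$, $k'\simeq0.0941$ and $2m\simeq0.780J$. Our main result
is that $S$ is a sum of continua with $2,4,\dots$ kinks, the first of which is
\begin{equation}
S_2(q,\omega)=\frac{4cJ\sinh\lambda}{\omega}\,\sin^2\frac q2
\int_0^\pi d\theta\,R(\theta)\,\delta(\omega-\omega_q(\theta)),
\label{main}
\end{equation}
where, with $d=\dn(K\theta/\pi)$,
\begin{gather}
\omega_q^2(\theta)=I^2(1+k')^2\sin^2q
+4I^2\Big(d\sin^2\frac q2-\frac{k'}{d}\cos^2\frac q2\Big)^2,
\label{omega}\\
R(\theta)=(1+x^2)\,\vartheta^2(\theta)
\exp\Big[-2\sum_{n\ge1}\frac{f(x^{2n})}{n}\,(\cos2n\theta-x^{2n})\Big],
\label{R}\\
\vartheta(\theta)=\sum_{r\in\mathbb Z}x^{r^2}e^{ir\theta},\qquad
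f(y)=\frac{1-2y-y^2}{(1+y)(1-y^2)} .\nonumber
\end{gather}
For $\omega^2<16m^2+v^2\sin^2q$ this is the {\it entire} structure factor.

We begin with the mapping. Consider an open chain of even length. In both spin
models $U_n=|\Phi\ra\la\Phi|$, where $\Phi=\sum_{a=1}^N|aa\ra$ in a suitable basis
of the states of one site, and $(O\otimes1+1\otimes O)\Phi=0$. The same algebra is
realized on Pauli spins if $\Phi$ is replaced by
\[
\tilde\Phi=x^{-1/2}|{+-}\ra+x^{1/2}|{-+}\ra .
\]
Up to a constant and boundary fields, (\ref{TL}) then becomes the XXZ Hamiltonian
$-\frac J2\sum_n(\sigma^x_n\sigma^x_{n+1}+\sigma^y_n\sigma^y_{n+1}
-\cosh\lambda\,\sigma^z_n\sigma^z_{n+1})$.

For a noncrossing pairing $\gamma$ of the sites, let $|\gamma\ra$ be the product
of the states $\Phi$, or $\tilde\Phi$, over its arcs. In either realization $U_n$
acts on these vectors by the same rule: it multiplies by $N$ if $(n,n+1)$ is an
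arc, and otherwise joins $n$ to $n+1$ and their former partners to each other.
The overlap $\la\gamma'|\gamma\ra$ is $N$ to the number of loops obtained by
drawing $\gamma$ below the chain and $\gamma'$ above it. The ground state lies in
the span of the $|\gamma\ra$ \cite{Affleck,AN,ADW}, so its coefficients are the
same in the two realizations.

In the XXZ chain we define\footnote{This is the density of a generator of the
quantum group $U_q(sl_2)$. Such nonlocal lattice currents were introduced by
Bernard and Felder and related to loop observables by Ikhlef {\it et al.}
\cite{currents}. The loop formula for spin correlations is due to Aizenman and
Nachtergaele \cite{AN}, and the oriented loops used below to Baxter, Kelland and
Wu \cite{BKW}.}
\begin{equation}
j(n)=\Big(\prod_{l<n}\kappa_l\Big)\sigma^+_n,\qquad\kappa_l=-x^{\sigma^z_l},
\end{equation}
and claim that for all $n$, $n'$ and $t$
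\begin{equation}
\la O(n',t)\,O(n,0)\ra=\frac{cN}{x}\,\la j^\dagger(n',t)\,j(n,0)\ra_{XXZ}.
\label{map}
\end{equation}

To prove this, note that both $A=O$ and $A=j$ obey three rules:
\begin{align}
&A(l)|\gamma\ra=-A(r)|\gamma\ra&&\text{if $(l,r)$ is an arc of $\gamma$},
\nonumber\\
&[U_l,A(n)]=0&&\text{if $n\ne l,l+1$},\label{rules}\\
&U_lA(l)|\gamma\ra=0&&\text{if $(l,l+1)$ is an arc of $\gamma$}.\nonumber
\end{align}
For $j$ the first rule follows from
$(\sigma^+\otimes1+\kappa\otimes\sigma^+)\tilde\Phi=0$, since the sites under an
arc are paired among themselves and their factors $\kappa$ multiply to unity. The
other two follow from conservation of $\sigma^z_l+\sigma^z_{l+1}$ by $U_l$. For
$O$ the last rule is $\tr O=0$.

By (\ref{rules}), the vector $U_lA(n)|\gamma\ra$ either vanishes or equals
$\pm A(\bar n)U_l|\gamma\ra$, where $\bar n$ is $n$ or its partner. Hence
$e^{-iHt}A(n)|\gamma\ra$ has an expansion in vectors of the same form, with
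identical coefficients for $O$ and $j$. It remains to compare the overlaps.

In the spin model $\la\gamma'|O(n')O(n)|\gamma\ra$ vanishes unless $n$ and $n'$
lie on the same loop. If they do, the weight $N$ of that loop is replaced by
$(-1)^{n-n'}\tr O^2$. We must therefore show that
\begin{equation}
\la\gamma'|j^\dagger(n')j(n)|\gamma\ra=(-1)^{n-n'}\frac xN\la\gamma'|\gamma\ra
\label{overlap}
\end{equation}
for sites on the same loop, and that the left-hand side is zero otherwise. The
second statement holds because $\sigma^z$ alternates along a loop, which forbids
a single spin flip on it.

For the first statement, we move $j$ along the loop, changing the sign at each
arc. It can be moved along an arc of $\gamma$ by (\ref{rules}). It can also be
moved along an arc of $\gamma'$ which does not end at $n'$, because
$\la\tilde\Phi|(\sigma^+\otimes1+\kappa\otimes\sigma^+)=0$ and
$j^\dagger(n')j(n)=x^2j(n)j^\dagger(n')$ for every $n\ne n'$. Going round in the
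direction which reaches $n'$ through an arc of $\gamma$, we reduce
(\ref{overlap}) to $n=n'$.

The operator is now $\prod_{l<n}x^{2\sigma^z_l}$ times the projector on
$\sigma^z_n=-1$. Read $\sigma^z=\pm1$ as an upward or downward crossing of the
chain by an oriented loop. Each clockwise half-turn has weight $x^{-1/2}$ and each
anticlockwise one $x^{1/2}$. A loop thus has weight $x^{-\sigma}$, where $\sigma$
is the spin at its leftmost crossing. Its crossings alternate in sign from left
to right. The string therefore changes $x^{-\sigma}$ into $x^{\sigma}$ if an odd
number of them lie to the left of $n$, and has no effect otherwise.

A loop which avoids $n$ consequently still sums to $N$. For the loop through $n$
the orientation is fixed: $\sigma=-1$ in the even case and $\sigma=+1$ in the odd
case. Its weight is $x$ in both. This proves (\ref{overlap}) and with it
(\ref{map}).

We now pass to the infinite chain and write $j(n)=E_n-E_{n-1}$, where
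$E_n=\sum_{l\le n}j(l)$. The following facts are taken from Ref.~\cite{JM}, whose
deformation parameter is $-x$ and whose oscillators we have rescaled.

The states of the half-chain to the left of a bond form a space ${\cal V}_i$, with
$i=0$ for a weak bond and $i=1$ for a strong one. It is the Fock space of
oscillators with $[b_n,b_{-n}]=n(1+x^{2n})$, $n>0$, together with an integer
$h\equiv i\pmod 2$, the total $\sigma^z$ of the half-chain. The operator
$e^{\alpha/2}$ raises $h$ by one. The reduced density matrix is proportional to
$x^{2D}$, where $D$ is $h(h-1)/2$ plus twice the oscillator level. The operator
$E_n$ is the quantum group generator $E=\oint X(w)\,dw/2\pi i$, and kinks are
created by operators $\Psi^*_\pm$. On ${\cal V}_i$,
\begin{align}
X(w)&=\exp\Big(\sum_{n>0}\frac{b_{-n}w^n}{n}\Big)
\exp\Big(-\sum_{n>0}\frac{b_n(x^2w)^{-n}}{n}\Big)\,e^{\alpha}w^h,\nonumber\\
\Psi^*_-(\eta)&=\exp\Big(-\sum_{n>0}\frac{b_{-n}(x^2\eta)^{2n}}{n(1+x^{2n})}\Big)
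\exp\Big(\sum_{n>0}\frac{b_n(x^2\eta)^{-2n}}{n(1+x^{2n})}\Big)\,
e^{-\alpha/2}x^{3(i-h)/2}\eta^{1-h},
\label{bos}
\end{align}
and $\eta\Psi^*_+(\eta)=E\Psi^*_-(\eta)+x^{-1}\Psi^*_-(\eta)E$.

A kink is labelled by a spin $\sigma=\pm$ and by $\xi=e^{iu}$. Its momentum and
energy are
\begin{equation}
p=\am\Big(\frac{2Ku}{\pi}-K\Big)+\frac\pi2,\qquad
\varepsilon=I\dn\Big(\frac{2Ku}{\pi}-K\Big)=J\sinh\lambda\,\frac{dp}{du}.
\label{pe}
\end{equation}
The $n$-kink states, $n\ge0$, form a complete set with the measure
$\frac1{n!}\prod_a\int_0^{2\pi}du_a/2\pi$. Translation by one site multiplies a
state by $\exp(i\sum_ap_a)$ and interchanges $i=0$ and $i=1$. With the notation
$(a)_\infty=\prod_{l\ge0}(1-ax^{4l})$, the amplitude for $E$ to create $2n$ kinks is
\begin{equation}
\frac{(x^4)_\infty^n}{(x^2)_\infty^{n-1}}\,
\tr_{{\cal V}_i}\big[x^{2D}E\,\Psi^*_{-\sigma_1}(x\xi_1)\cdots
\Psi^*_{-\sigma_{2n}}(x\xi_{2n})\big],\qquad\sum_a\sigma_a=2 .
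\label{trace}
\end{equation}

The absence of magnons follows at once. Since $E$ raises the spin, the vacua do
not occur as intermediate states in (\ref{map}). In each $2n$-kink sector the map
from the $u_a$ to the total momentum and energy has rank two, except on the set
of measure zero where all the velocities coincide. Thus $S(q,\omega)$ is an
ordinary density in the $(q,\omega)$ plane, and no curve $\omega=\omega_0(q)$
carries a finite weight. This excludes a sharp branch inside the continuum as
well as below it.

Let us evaluate (\ref{trace}) for two kinks and call the result $F_i$. The
oscillator parts of the operators (\ref{bos}) have the contractions
\begin{gather*}
C_{XX}(y)=(1-y)(1-x^{-2}y),\qquad
C_{\Psi\Psi}(y)=\exp\Big(-\sum_{n>0}\frac{y^n}{n(1+x^{2n})}\Big),\\
C_{X\Psi}(y)=(1-x^2y)^{-1},\qquad C_{\Psi X}(y)=(1-x^{-4}y)^{-1}.
\end{gather*}
Here $y$ is the ratio of the right argument to the left one, the arguments being
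$w$ for $X$ and $\eta^2$ for $\Psi^*_-$. By Wick's theorem, the oscillator trace
of an ordered product with arguments $z_a$ is
\[
\frac1{(x^4)_\infty}\prod_{a<b}C_{ab}(z_b/z_a)
\prod_{a,b}\prod_{l\ge1}C_{ab}(x^{4l}z_b/z_a).
\]
Put $\eta_a=x\xi_a$, $\zeta=\xi_1/\xi_2=e^{i\theta}$ and $w=x\eta_1\eta_2z$. The
contractions converge for $|z|=1$. The zero modes, multiplied by $w$, give
$\eta_1x^{r^2-r}z^r$ with $r=h-1$. The self-contraction of $X$ gives
$(x^4)_\infty(x^2)_\infty$. Therefore
\begin{gather}
F_i=x\xi_1\,(x^4)_\infty(x^2)_\infty\,G^2(x^4)\,G(\zeta^{-2})\,G(x^4\zeta^2)\,Y_i,
\label{F}\\
G(y)=\exp\Big(-\sum_{n>0}\frac{y^n}{n(1+x^{2n})(1-x^{4n})}\Big),\qquad
Y_i=\oint\frac{dz}{2\pi iz}\,\frac{1}{W(z)}\sum_{r\equiv i+1}x^{r^2-r}z^r,
\nonumber
\end{gather}
where $W(z)=(x\zeta z)_\infty(xz/\zeta)_\infty(x\zeta/z)_\infty
(x\zeta^{-1}z^{-1})_\infty$ and the congruence is modulo 2.

The integral can be done exactly. Let $\Theta(a)=(a)_\infty(x^4/a)_\infty$. For
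$\beta\beta'=x^2$ the beta integral of Askey and Roy \cite{AR}, with base $x^4$,
states that
\begin{equation}
\oint\frac{dz}{2\pi iz}\,\frac{\Theta(\beta z)\Theta(\beta'z)}{W(z)}
=\frac{\Theta(\beta x\zeta)\,\Theta(\beta x/\zeta)}
{(x^2)_\infty^2(x^2\zeta^2)_\infty(x^2\zeta^{-2})_\infty}.
\label{AR}
\end{equation}
We also use $\Theta(x^4a)=\Theta(1/a)=-\Theta(a)/a$ and Jacobi's triple product in
the form
\[
\Pi\,\Theta(ia)\Theta(-ia)=\sum_{n\in\mathbb Z}x^{4n(n-1)}a^{2n},\qquad
\Pi=\prod_{l\ge1}(1-x^{8l}).
\]
These identities give
\[
\sum_{r\ {\rm even}}x^{r^2-r}z^r=\Pi\,\Theta(ixz)\Theta(-ixz),\qquad
\sum_{r\ {\rm odd}}x^{r^2-r}z^r=-ix\Pi\,\Theta(-iz/x)\Theta(ix^3z).
\]
In both cases $\beta\beta'=x^2$, so (\ref{AR}) applies. The resulting numerators
are $\Pi\,\Theta(ix^2\zeta)\Theta(-ix^2\zeta)$ and
$(x/\zeta)\Pi\,\Theta(i\zeta)\Theta(-i\zeta)$. Using the triple product once more,
we find
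\begin{equation}
Y_i=\frac{\vartheta_i}{(x^2)_\infty^2(x^2\zeta^2)_\infty(x^2\zeta^{-2})_\infty},
\qquad\vartheta_i=\sum_{r\equiv i+1}x^{r^2}\zeta^r .
\label{Y}
\end{equation}
Since $\vartheta_0+\vartheta_1=\vartheta(\theta)$ and
$\ln(a)_\infty=-\sum_{n>0}a^n/[n(1-x^{4n})]$, Eqs.~(\ref{F}) and (\ref{Y}) yield
$(N/x)|F_0+F_1|^2=R(\theta)$, with $R$ given by (\ref{R}).

The translation eigenstates have amplitudes $(F_0\pm F_1)/2$ and momenta $p_1+p_2$
and $p_1+p_2+\pi$. The shift $u_1\to u_1+\pi$ adds $\pi$ to $p_1$ and reverses the
relative sign of $F_0$ and $F_1$, so the two contribute equally. The difference
$E_n-E_{n-1}$ supplies the factor $4\sin^2(q/2)$. Hence
\begin{equation}
S_2=c\sin^2\frac q2\int_0^{2\pi}\!\!\int_0^{2\pi}du_1du_2\,R(u_1-u_2)\,
\delta(q-p_1-p_2)\,\delta(\omega-\varepsilon_1-\varepsilon_2),
\end{equation}
where the first delta function is $2\pi$-periodic. At fixed $\theta=u_1-u_2$ it has
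two roots of equal energy, each with the Jacobian $J\sinh\lambda/\omega$ by
(\ref{pe}). Write the arguments of the elliptic functions as $B\pm K\theta/\pi$.
The addition theorems give
\[
\tan\frac{q-\pi}{2}=\frac{d\,\sn B}{\cn B},\qquad
\varepsilon_1+\varepsilon_2=\frac{2Id\,\dn B}{\cn^2B+d^2\sn^2B}.
\]
Eliminating $B$ we obtain (\ref{omega}), and the symmetry $\theta\to2\pi-\theta$
leads to (\ref{main}).

By (\ref{disp}) and the triangle inequality, $n$ kinks of total momentum $q$ have
energy at least $(n^2m^2+v^2\sin^2q)^{1/2}$. For $n=4$ this gives the range in
which $S=S_2$. For $n=3$ it shows that three kinks cost strictly more than one
kink of the same momentum. At every $q$ the four-kink threshold therefore lies
strictly above the two-kink one, and (\ref{main}) determines the lower edge.

Let us examine this edge for $0<q\le\pi$. Because $f(0)=1$, the function $R$ is
$\sin^2\theta$ times a positive analytic function. Define $q_c=2\arctan\sqrt{k'}$,
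which is $0.595$ for the ladder. If $q<q_c$ or $q>\pi-q_c$, the minimum of
(\ref{omega}) is at $\theta=0$ or $\theta=\pi$. There $R$ has a double zero, and the
intensity vanishes as a square root. In particular, at $q=\pi$ we have
$\omega_\pi\simeq2m+m(kK/\pi)^2(\pi-\theta)^2$ and
$J\sinh\lambda\,\vartheta^2(\pi)=m$, so that
\begin{gather}
S(\pi,\omega)\simeq\frac{\cal A}{m}\sqrt{\frac{\omega-2m}{m}},\label{edge}\\
{\cal A}=4c(1+x^2)\Big(\frac{\pi}{kK}\Big)^3
\exp\Big[4\sum_{n\ge1}\frac{x^{2n}(2+x^{2n})}{n(1+x^{2n})^2}\Big].\nonumber
\end{gather}
For the ladder ${\cal A}\simeq1.09$. The exponent is opposite to that in (\ref{NT}).

For $q_c<q<\pi-q_c$ the minimum moves to the interior point $d^2=k'\cot^2(q/2)$,
where $R>0$. The edge is then $\omega=I(1+k')\sin q$, and $S$ has an inverse
square-root van Hove singularity on it. The divergent edge thus belongs to the
middle of the zone, which the continuum theory does not describe.

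The result can be checked, normalization included, in the limit $N\to2$, $c=1/4$,
where (\ref{TL}) is the spin-1/2 Heisenberg chain with exchange $2J$. Put
$\theta=2\lambda\rho$ and let $\lambda\to0$. Then $I\to\pi J$, $k'\to0$,
$d\to1/\cosh\pi\rho$ and $\vartheta^2\simeq\pi/\lambda$. The sum in (\ref{R})
becomes an integral over $t=n\lambda$:
\[
R\simeq\frac{\pi}{\lambda^2}\exp\int_0^\infty\frac{dt}{t}\,\Lambda(t),\qquad
\Lambda(t)=-2f(e^{-2t})(\cos4\rho t-e^{-2t})-e^{-2t}.
\]
The last function can be rewritten as
\[
\Lambda(t)=e^{-2t}\tanh t-\frac{2(1-\cos4\rho t)}{\sinh2t}
-\frac{e^t(\cosh2t\cos4\rho t-1)}{\cosh t\,\sinh2t}.
\]
Its first two terms integrate to $\ln(\pi/2)$ and $-2\ln\cosh\pi\rho$. Denoting the
integral of the third by $-{\cal I}(\rho)$, we get from (\ref{main})
\[
S_2\to\frac{e^{-{\cal I}(\rho)}}{2\sqrt{\omega_u^2-\omega^2}},\qquad
\cosh^2\pi\rho=\frac{\omega_u^2-\omega_l^2}{\omega^2-\omega_l^2},
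\]
with $\omega_l=I\sin q$ and $\omega_u=2I\sin(q/2)$. This is the known two-spinon
structure factor \cite{XXX}.

A sum rule shows how much weight is left to the higher continua. By the overlap
rule for $O$, the quantity $c^{-1}\la(\sum_{l\le n}O(l))^2\ra$ is the mean number of
loops enclosing the bond $(n,n+1)$. In the XXZ chain each such loop contributes on
average $(x^{-1}-x)/N=\tanh\lambda$ to $h$, and other loops contribute nothing. The
distribution of $h$ is proportional to $x^{h(h-1)}$, and $h\to1-h$ exchanges the two
vacua, so the mean of $h$ over both is $1/2$. It follows that
\begin{equation}
\int_0^{2\pi}\frac{dq}{2\pi}\int_0^\infty\frac{d\omega}{2\pi}\,
\frac{S(q,\omega)}{4c\sin^2(q/2)}=\frac12\coth\lambda .
\label{sum}
\end{equation}
The two-kink part of the left-hand side is $\int_0^\pi R\,d\theta/4\pi$. Expanding
(\ref{R}), we find that it makes up the fraction $1-x^2+3x^4-5x^6+O(x^8)$ of
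(\ref{sum}). For the ladder this is about 94\%.

Now let us switch on a small rung exchange at $V=-4J$. The operator
${\bf S}_1(n)\cdot{\bf S}_2(n)$ is traceless and can be moved along an arc
{\it without} a change of sign. A single kink is described by pairings of an odd
chain with one free rung, and the overlap diagram then contains one open line. The
perturbation gives zero on closed loops. At each site of the open line it gives
$J_\perp/4$ if the free rung is a triplet, and $-3J_\perp/4$ if it is a singlet.
The first-order energy shift is one of these numbers times the length $\ell(p)$ of
the open line, averaged in the kink state.

In the XXZ chain, $j(n)$ taken between the two spin states of the kink also
vanishes on closed loops. Moving it to the free site shows that it equals
$(-1)^{n-1}$ on the open line. Hence $\ell$ is the ratio of the staggered and
uniform parts of the forward matrix element of $j$. The one-kink matrix element of
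$E$ is the trace (\ref{trace}) with $x\xi_1$ replaced by $\xi_1$, so it is given by
(\ref{F}) at $\zeta=e^{i\delta}/x$, $\delta=u_1-u_2$. Up to a factor independent of
$n$, the element of $E_n$ is
\[
e^{in(p_1-p_2)}\big[(\vartheta_1+\vartheta_0)\pm(-1)^n(\vartheta_1-\vartheta_0)\big].
\]
For $\delta\to0$, Jacobi's formula for the derivative of the odd theta function
gives
\[
\frac{\vartheta_1-\vartheta_0}{\vartheta_1+\vartheta_0}\simeq
i\delta\,\frac{\sum_r(-1)^r\,r\,x^{r^2-r}}{\sum_rx^{r^2-r}}
=-i\delta\,\frac{K\sqrt{k'}}{\pi}.
\]
Taking the difference $E_n-E_{n-1}$ multiplies the uniform part by
$i\delta\,dp/du$ and the staggered part by 2. Thus
$\ell(p)=I\sqrt{k'}/\varepsilon(p)$, the sign being fixed by $\ell\to1$ at large $N$.
To first order in $J_\perp$ the dispersion (\ref{disp}) keeps its form and its
velocity, while the mass splits into
\begin{equation}
m_t=m+\frac{J_\perp}{4\sqrt{k'}},\qquad m_s=m-\frac{3J_\perp}{4\sqrt{k'}},\qquad
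\frac1{\sqrt{k'}}\simeq3.26 .
\label{masses}
\end{equation}
This is the pattern found at weak coupling in Ref.~\cite{NT}, here with no
undetermined constants.

One may ask whether the difference between (\ref{edge}) and (\ref{NT}) is peculiar
to strong coupling. It is not. For $|V|,|J_\perp|\ll J$ each leg has a marginally
irrelevant interaction $-2\pi vg\,{\bf J}_R\cdot{\bf J}_L$, with
$g\simeq1/\ln(J/m)>0$ at the scale of the gap \cite{AGSZ}. The interchain marginal
terms are smaller by a power of the coupling. In terms of the Majorana fields
$\psi^a$ the mass terms are $m_a{\cal M}_a$, where
${\cal M}_a=-i\psi_R^a\psi_L^a$, and the interaction is
$\pi vg\sum_{a<b}{\cal M}_a{\cal M}_b$ \cite{AEN}. In Ref.~\cite{NT} it was taken
only to renormalize the masses and the velocity.

We work to leading order in $g$, with $m_t$ and $m_s$ positive and of the same
order, and set $v=1$. For slow particles ${\cal M}_a$ reduces to the density of
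species $a$. The staggered magnetization creates two kinks of different species,
with an amplitude which is constant in the free theory \cite{NT}. Near the
threshold they move in the potential $\pi g\,\delta(r)$ with the reduced mass
$\mu=m_am_b/M$.

For relative momentum $p$, the even solution of this problem is
$\cos(p|r|+\varphi)$ with $\tan\varphi=-\pi g\mu/p$. The intensity (\ref{NT}) is
multiplied by $\cos^2\varphi$. Since $s^2-M^2=Mp^2/\mu$, we obtain
\begin{equation}
\chi''(q,\omega)\propto\frac{\sqrt{s^2-M^2}}{s^2-M^2+\pi^2g^2m_am_b}.
\label{weak}
\end{equation}
The edge is again a square root, and (\ref{NT}) holds only above the maximum at
$s^2-M^2=\pi^2g^2m_am_b$. A similar rounding is known for the optical conductivity
of a Mott insulator away from the free-fermion point \cite{CET}. For $g<0$ the same
potential would bind a magnon at $s^2=M^2-\pi^2g^2m_am_b$. The free theory is
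therefore a borderline case, and the weakly coupled ladder has no magnon because
the marginal interaction of a Heisenberg chain makes the kinks repel.

In summary, we have obtained the two-kink spectral weight of a spin liquid without
magnons from a lattice Hamiltonian, for all wave vectors and with no adjustable
parameter. The formula (\ref{main}) is exact at $V=-4J$, both for $J_\perp=0$ and in
the spin-1 limit. Eq.~(\ref{masses}) is of first order in $J_\perp$, and
Eq.~(\ref{weak}) is of leading order in $g$. We have not solved the model at
intermediate $V$. The agreement of the two limits suggests that a square-root onset
near $q=\pi$ is the signature of the dimerized phase to be sought in neutron
scattering.

\end{document}
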